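\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Real{\mathbb R}
\newcommand\Nat{\mathbb N}
\newcommand\Int{\mathbb Z}
\newcommand\Esp{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\Eval[2]{\langle#1,#2\rangle}
\newcommand\Ind[1]{\mathbf 1_{#1}}
\newcommand\Proofcase{\smallbreak\noindent$\blacktriangleright$\ }
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}

\begin{document}

\title{Linear functionals of stable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For a Gaussian Radon measure on a locally convex space, each measurable
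  linear functional is an almost everywhere limit of continuous ones, and
  the kernel of the measure lies in each linear subspace of full measure.
  Both properties fail for general measures. We determine when they hold
  for stable measures, with no assumption of independence or completeness.
  The approximation property holds for all $p$-stable measures if and only
  if $p>1$, and for all symmetric $p$-stable measures if and only if
  $p\geq1$. In the symmetric case, $p\geq1$ is also the exact range of the
  kernel property and of Borell's theorem on the Mackey continuity of the
  characteristic functional. The positive results come from a
  dimension-free Steinhaus theorem, valid for a larger class of infinitely
  divisible measures: if a compact set $A$ has measure greater than $2/3$,
  then $A+A+A$ contains a ball of the kernel.
\end{abstract}

\maketitle

\section*{Introduction}

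Given a probability measure $\mu$ on a locally convex space $E$, one can
ask a random variable $f$ on $(E,\mu)$ to be linear in three senses, listed
here from the strongest to the weakest:
\begin{itemize}
\item $f$ is \emph{approximable}, that is, an almost everywhere limit of
  continuous linear functionals, as stochastic integrals are;
\item $f$ is a \emph{measurable linear functional}, that is, it is linear
  in the algebraic sense on a linear subspace of full measure;
\item $f$ satisfies $f(aX+bX')=af(X)+bf(X')$ almost surely when $X$ and
  $X'$ are independent with law $\mu$.
\end{itemize}

\paragraph{Main motivation.}
When the first two notions agree, the measurable linear functionals can be
read off the characteristic functional of $\mu$. This is the case for the
Wiener measure, by the theorem of Cameron and Graves~\cite{CG51}, and for
all Gaussian Radon measures, see~\cite{Borell76,Bog98}. The question of
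which measures have this property goes back to Urbanik~\cite{Urb75}, and
Kanter~\cite{Kan78} showed that some do not. The non-Gaussian results that
we know of rely on independent increments or on independent
coordinates~\cite{Kan72,Urb75,HJ77}. A general stable process has neither.
To our knowledge, the question has remained open for stable measures,
although they share with Gaussian measures the zero-one law for linear
subspaces~\cite{DK74}. We answer it for every index $p$.

\paragraph{Kernels and completeness.}
The dual problem concerns the \emph{kernel} $H(\mu)$, the space of all
linear forms on $E'$ which are continuous for convergence in
measure~\cite{Che81}. For a centered Gaussian measure, it is the
Cameron--Martin space. Borell~\cite{Borell76} proved that a Gaussian Radon
measure on an arbitrary locally convex space has a Mackey continuous
characteristic functional, so that its kernel is contained in the space.
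The difficulty lies in the lack of completeness: the convex hull of a
compact set need not be relatively compact. Kwapie\'n and
Tarieladze~\cite{KT02} showed that both conclusions can fail for
non-Gaussian measures on $\sigma$-compact inner product spaces. Such
incomplete spaces cannot be avoided even when $E=\Real^\Nat$, because we
have to work on the graph of a measurable linear functional.

We prove that Borell's theorem holds for all symmetric $p$-stable measures
with $p\geq1$ (Theorem~\ref{th:borell}). We deduce that their measurable
linear functionals are approximable (Theorem~\ref{th:approx}), and we remove
the symmetry assumption when $p>1$ (Theorem~\ref{th:skew}).

\paragraph{Three dependent copies.}
A Cameron--Martin vector belongs to each subspace of full measure because it
is an admissible translate. This argument is not available to us: the law of
a stable L\'evy process with $p<2$ is singular to its translates by linear
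drifts. Instead, we write a small vector of the kernel as an exact sum
$X_1+X_2+X_3$ of three \emph{dependent} random vectors whose laws are close
to $\mu$ in total variation. Some of the jumps $x$ of each vector are
cancelled by a jump $-x/2$ of each of the two others. These smaller jumps
make the marginals asymmetric, and we restore the symmetry by repeating the
operation at half the scale, with twice the intensity. In the limit all the
jumps cancel, and a deterministic drift remains. This is possible when small
jumps are at least as frequent as for the Cauchy law, which explains the
threshold $p=1$.

\paragraph{Below the threshold.}
In Section~\ref{sec:counter} we build stable measures on $\Real^\Nat$ from a
thin set of characters. It is large enough for the jumps to be recovered
linearly from a sample, and so sparse that each continuous linear functional
is nonpositive with probability at least $1/12$, whatever the sizes of the
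jumps. This gives a symmetric counterexample for each $p<1$, and a strictly
stable but asymmetric one for $p=1$.

\paragraph{Sums of dependent variables.}
That three standard Cauchy variables can have a nonzero constant sum is due
to Chen and Shepp~\cite{CS83}. The phenomenon was studied further by Rubin
and Sellke~\cite{RS86} and by Puccetti, Rigo, Wang and Wang~\cite{PRWW19},
who use triples of powers of two with zero sum. Our coupling is a version of
these constructions for L\'evy measures. What we add is a way of starting
the cancellation at a finite scale, as is necessary when $p>1$, with a cost
which matches the size of the drift in the kernel. The passage from
couplings to Minkowski sums is also used by Song~\cite{Song26} and by Hua,
Song and Tudose~\cite{HST26} in the solution of Talagrand's convexity
problem for Gaussian measures, and by Johnston and McSwiggen~\cite{JM26} for
product measures. These works look for convex sets of large measure, whereas
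the convex set that we obtain usually has measure zero. We do not use their
results.

\tableofcontents

\section{Preliminaries}

\subsection{Notations}
In what follows $E$ is a real Hausdorff locally convex space, $E'$ is its
topological dual, and $E$ is seen as a subspace of the algebraic dual
$(E')^*$. We use $|\cdot|$ for the norm of $\Real^n$ and of $\ell^2$.
If $\rho$ is a measure and $a\in\Real$, then $a\cdot\rho$ is the image of
$\rho$ under $x\mapsto ax$, and $\check\rho=(-1)\cdot\rho$. The measure
$\rho$ is \emph{symmetric} if $\check\rho=\rho$.

\subsection{Radon measures}
Probability measures on $E$ are always assumed to be Radon, and
``$\mu$-measurable'' refers to the completion of $\mu$. We say that $\mu$ is
\emph{carried by} a set if this set is $\mu$-measurable and has measure $1$.
We use the following standard facts, see~\cite[Chapter~7]{Bog07}
and~\cite{VTC87}.
\begin{itemize}
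\item A $\mu$-measurable real function is continuous on compact sets of
  measure arbitrarily close to $1$ (Lusin's theorem). The image of $\mu$
  under any map having this continuity property is Radon.
\item The convolution $\lambda*\lambda'$ is a Radon measure, and
  $\int F\,d(\lambda*\lambda')=\iint F(x+y)\lambda(dx)\lambda'(dy)$ for all
  bounded Borel functions $F$.
\item The measure $\mu$ is determined by its characteristic functional
  $\hat\mu(\xi)=\int e^{i\Eval\xi x}\mu(dx)$, $\xi\in E'$.
\end{itemize}

\begin{definition}
  A \emph{measurable linear functional} of $\mu$ is a $\mu$-measurable
  linear map $f:L\to\Real$, where $L$ is a linear subspace which carries
  $\mu$. A function is \emph{approximable} if it is the limit in measure of
  a sequence of elements of $E'$. The \emph{kernel} $H(\mu)$ is the set of
  all $h\in(E')^*$ such that $\Eval{\xi_k}h\to0$ whenever $\xi_k\to0$ in
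  measure.
\end{definition}
\noindent
Passing to a subsequence turns convergence in measure into convergence
almost everywhere, so this agrees with the terminology of the Introduction.

\begin{definition}
  Let $0<p\leq2$. The measure $\mu$ is \emph{$p$-stable} if for all $a,b>0$
  there is $z\in E$ such that
  \[
    (a\cdot\mu)*(b\cdot\mu)=\big((a^p+b^p)^{1/p}\cdot\mu\big)*\delta_z\,.
  \]
  It is \emph{strictly} $p$-stable if one can always take $z=0$.
\end{definition}
\noindent
Symmetric stable measures are strictly stable. A real symmetric $p$-stable
variable has characteristic function $\exp(-s^p|t|^p)$ for some $s\geq0$. If
$p>1$, its first absolute moment is a finite constant times $s$. So a
sequence of such variables which tends to $0$ in probability tends to $0$ in
$L^1$.

\subsection{Infinitely divisible laws}
We refer to~\cite{Sato99} for this material. A weak limit of infinitely
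divisible laws on $\Real^n$ is infinitely divisible. A symmetric infinitely
divisible law $\mu$ on $\Real^n$ satisfies $\hat\mu=e^{-\psi}$ with
\begin{equation}\label{eq:LK}
  \psi(\xi)=\tfrac12\Eval{Q\xi}\xi+\int(1-\cos\Eval\xi x)\,\nu(dx)
\end{equation}
for a unique positive semidefinite matrix $Q$ and a unique symmetric L\'evy
measure $\nu$ on $\Real^n\setminus\{0\}$. It is the law of
\[
  X=Q^{1/2}G+\lim_{k\to\infty}\sum_{x\in\Pi,\ |x|>1/k}x\,,
\]
where $G$ is a standard Gaussian vector and $\Pi$ is an independent Poisson
process of intensity $\nu$. The next lemma is the classical change of
measure for $(G,\Pi)$, with the estimate that we need.

\begin{lemma}\label{lemma:density}
  Let $w\in\Real^n$ and let $u:\Real^n\to[0,1]$ be a Borel function such
  that $\int u^2d\nu$ and $\int|x|u(x)\nu(dx)$ are finite. There is a law
  $\mu'$ whose characteristic function is
  \[
    \exp\Big(-\psi(\xi)+i\Eval\xi{Q^{1/2}w}
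    -\int(e^{i\Eval\xi x}-1)u(x)\nu(dx)\Big)\,,
  \]
  and for each Borel set $B$ we have
  \[
    |\mu'(B)-\mu(B)|\leq
    \tfrac12\Big(\exp\big(|w|^2+\textstyle\int u^2d\nu\big)-1\Big)^{1/2}.
  \]
\end{lemma}
\begin{proof}
  Let $O_k=\{|x|>1/k\}$ and
  \[
    Z_k=\exp\Big(\Eval wG-\tfrac12|w|^2+\int_{O_k}u\,d\nu\Big)
    \prod_{x\in\Pi\cap O_k}(1-u(x))\,.
  \]
  For $F$ bounded and Borel we have
  $\Esp\prod_{x\in\Pi\cap O_k}F(x)=\exp\int_{O_k}(F-1)d\nu$. Since $\Pi$ is
  independent on disjoint sets, it follows that $(Z_k)$ is a nonnegative
  martingale of mean $1$, and that
  \begin{align*}
    \Esp Z_k^2&=\exp\Big(|w|^2+\int_{O_k}u^2d\nu\Big),\\
    \Esp Z_ke^{i\Eval\xi X}&=\exp\Big(-\psi(\xi)+i\Eval\xi{Q^{1/2}w}
    -\int_{O_k}(e^{i\Eval\xi x}-1)u(x)\nu(dx)\Big).
  \end{align*}
  So $(Z_k)$ converges in $L^2$ to some $Z$, and we set
  $\mu'(B)=\Esp Z\Ind{X\in B}$. The estimate results from
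  $|\mu'(B)-\mu(B)|\leq\frac12\Esp|Z-1|\leq\frac12(\Esp Z^2-1)^{1/2}$.
\end{proof}

\section{Mean-decomposable measures}

The only feature of stability that our positive results use is that the mean
of two independent samples is a convolution factor of the measure. We
isolate this property and describe its effect on L\'evy measures.

\subsection{Basic definitions}
\begin{definition}
  A probability measure $\mu$ on $E$ is \emph{mean-decomposable} if it is
  symmetric and
  \begin{equation}\label{eq:md}
    \mu=(\tfrac12\cdot\mu)*(\tfrac12\cdot\mu)*\lambda
  \end{equation}
  for a probability measure $\lambda$ which, for each $m\geq1$, is the $m$th
  convolution power of a symmetric probability measure $\lambda_m$.
\end{definition}
\noindent
This is a dyadic variant of one of the classes of laws introduced by
Jurek~\cite{Jur88}. It is closed under convolution and under continuous
linear images.

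\begin{example}\label{ex:stable}
  A symmetric $p$-stable measure $\mu$ with $1\leq p\leq2$ is
  mean-decomposable: take $\lambda=(1-2^{1-p})^{1/p}\cdot\mu$ and
  $\lambda_m=m^{-1/p}\cdot\lambda$. When $p=1$ we have $\lambda=\delta_0$.
\end{example}

Given a measure $\rho$ on $\Real^n\setminus\{0\}$, we define a measure
$M\rho$ by
\[
  \int F\,d(M\rho)=2\int F(x/2)\,\rho(dx)\,.
\]
The operator $M$ is invertible. It maps the L\'evy measure of a law to that
of the mean of two independent samples. We set $S=\{x\mid1\leq|x|<2\}$, so
that the sets $2^mS$, $m\in\Int$, form a partition of
$\Real^n\setminus\{0\}$.

\begin{example}
  The law~\eqref{eq:LK} is mean-decomposable as soon as $M\nu\leq\nu$. This
  holds when $\nu$ has radial densities $r^{-2}q(r)$ with $q$ nonincreasing,
  and therefore for the symmetric tempered and truncated stable laws of
  index at least~$1$.
\end{example}

\subsection{Basic properties}
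\begin{lemma}\label{lemma:levy}
  A mean-decomposable law $\mu$ on $\Real^n$ is infinitely divisible, and
  its L\'evy measure can be written
  \begin{equation}\label{eq:levy}
    \nu=\sum_{m\geq0}M^m\sigma+\sum_{m\in\Int}M^m\sigma_0
  \end{equation}
  where $\sigma$ is a symmetric L\'evy measure and $\sigma_0$ is a finite
  symmetric measure on $S$.
\end{lemma}
\begin{proof}
  Iterating~\eqref{eq:md} we get
  $\hat\mu(\xi)=\hat\mu(2^{-k}\xi)^{2^k}F_k(\xi)$, where $F_k$ is the
  characteristic function of a symmetric infinitely divisible law, so that
  $0<F_k\leq1$. Hence $\hat\mu>0$, and $\psi=-\log\hat\mu$ satisfies
  $0\leq\psi(2^{-k}\xi)\leq2^{-k}\psi(\xi)$. As $|1-e^{-t}-t|\leq t^2$ for
  $t\geq0$, we obtain
  \[
    \hat\mu(\xi)=\lim_k\exp\big(-2^k(1-\hat\mu(2^{-k}\xi))\big)F_k(\xi)\,.
  \]
  The first factor is a compound Poisson characteristic function, so $\mu$
  is infinitely divisible.

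  Let $\sigma$ be the L\'evy measure of $\lambda$. By uniqueness
  in~\eqref{eq:LK} we have $\nu=M\nu+\sigma$, and hence
  $\nu=\sum_{m<k}M^m\sigma+M^k\nu$. These measures are finite away from $0$,
  and $M^k\nu$ decreases to a symmetric measure $\nu_\infty$ such that
  $M\nu_\infty=\nu_\infty$. If $\sigma_0$ is the restriction of $\nu_\infty$
  to $S$, then its restriction to $2^{-m}S$ is $M^m\sigma_0$.
\end{proof}

The exponent $\psi$ has no reason to be convex, but it is comparable to a
convex function. Let $\phi(t)=t^2/2$ if $|t|\leq1$ and $\phi(t)=|t|-1/2$
otherwise. With the notations above, we set
\[
  \Phi(\xi)=\tfrac12\Eval{Q\xi}\xi+\int\phi(\Eval\xi x)\,\sigma(dx)
  +\int|\Eval\xi x|\,\sigma_0(dx)\,.
\]

\begin{lemma}\label{lemma:convex}
  We have $\Phi/6\leq\psi\leq6\Phi$. In particular $\Phi$ is finite and
  $\int\min(|x|,|x|^2)\sigma(dx)<\infty$.
\end{lemma}
\begin{proof}
  Let $\omega(t)=\sum_{m\in\Int}2^m(1-\cos2^{-m}t)$, and let $\omega_+(t)$
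  be the same sum restricted to $m\geq0$. By~\eqref{eq:levy},
  \[
    \psi(\xi)=\tfrac12\Eval{Q\xi}\xi+\int\omega_+(\Eval\xi x)\,\sigma(dx)
    +\int\omega(\Eval\xi x)\,\sigma_0(dx)\,.
  \]
  We have $\omega_+(t)\leq t^2$, and hence $\omega(t)\leq2+t^2\leq3|t|$ for
  $1\leq|t|\leq2$. Since $\omega(2t)=2\omega(t)$, the bound
  $\omega(t)\leq3|t|$ holds for all $t$.

  For $|t|\leq1$ we have $\omega_+(t)\geq1-\cos t\geq t^2/3$. For $t\neq0$,
  the term of $\omega(t)$ for which $1/2<2^{-m}|t|\leq1$ is therefore at
  least $|t|/6$, and it is a term of $\omega_+(t)$ when $|t|\geq1$.
  Altogether $|t|/6\leq\omega(t)\leq3|t|$ and
  $\phi/6\leq\omega_+\leq6\phi$. For the last statement, let $\xi$ range
  over the canonical basis.
\end{proof}

Let now $\mu$ be a mean-decomposable measure on an arbitrary $E$. Its
one-dimensional images show that $\hat\mu>0$. We set $\psi=-\log\hat\mu$ and
\[
  U=\{\xi\in E'\mid\psi(\xi)\leq1\}\,,\qquad
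  C(\mu)=\{h\in(E')^*\mid\forall\xi\in U\ |\Eval\xi h|\leq1\}\,.
\]
We think of $C(\mu)$ as the unit ball of the kernel.

\begin{lemma}\label{lemma:ball}
  If $t_1,\dots,t_n\geq0$ and $\sum_jt_j\leq1$, then for all
  $\xi_1,\dots,\xi_n\in E'$ we have
  \begin{equation}\label{eq:quasi}
    \psi\Big(\sum_jt_j\xi_j\Big)\leq36\sum_jt_j\psi(\xi_j)\,.
  \end{equation}
  Moreover $\xi_k\to0$ in measure iff $\psi(\xi_k)\to0$, and
  $H(\mu)=\bigcup_{t>0}tC(\mu)$.
\end{lemma}
\begin{proof}
  For~\eqref{eq:quasi}, apply Lemma~\ref{lemma:convex} to the image of $\mu$
  under $(\xi_1,\dots,\xi_n)$, using the convexity of $\Phi$ and
  $\Phi(0)=0$. If $\psi(\xi_k)\to0$, then by~\eqref{eq:quasi} the
  characteristic function of $\xi_k$ tends to $1$ on $[-1,1]$, so
  $\xi_k\to0$ in measure. The converse is clear.

  Let $h\in C(\mu)$ and let $\xi_k\to0$ in measure. For each $t>0$ we have
  eventually $t\xi_k\in U$, and then $|\Eval{\xi_k}h|\leq1/t$. So
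  $h\in H(\mu)$. Conversely, if $h$ is unbounded on $U$, choose $\xi_k\in U$
  such that $|\Eval{\xi_k}h|\geq k$. Then $\psi(\xi_k/k)\leq36/k$, and hence
  $h\notin H(\mu)$.
\end{proof}

\section{A Steinhaus theorem}\label{sec:steinhaus}

Until Section~\ref{sec:sums}, $\mu$ is a mean-decomposable law on $\Real^n$,
and we keep the notations $Q$, $\nu$, $\sigma$, $\sigma_0$ and $\Phi$.

\subsection{The kernel as a set of drifts}
Let $\Delta$ be the set of all vectors
\begin{equation}\label{eq:drift}
  v=Q^{1/2}w+\int xg(x)\,\sigma(dx)+\int xg_0(x)\,\sigma_0(dx)
\end{equation}
where $w\in\Real^n$, the Borel functions $g$ and $g_0$ are odd with values
in $[-1,1]$, and
\[
  |w|^2+\int g^2d\sigma\leq1\,.
\]
We have $\int|x||g(x)|\sigma(dx)<\infty$ by Lemma~\ref{lemma:convex}, using
the Cauchy--Schwarz inequality on $\{|x|\leq1\}$. The set $\Delta$ is convex
and symmetric.

\begin{lemma}\label{lemma:drift}
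  $C(\mu)\subseteq6\overline\Delta$.
\end{lemma}
\begin{proof}
  Let $N(\xi)=\sup_{v\in\Delta}\Eval\xi v$ and assume that $N(\xi)\leq1/6$.
  Take $w=Q^{1/2}\xi$, $g(x)=\phi'(\Eval\xi x)$ and
  $g_0(x)=\operatorname{sign}\Eval\xi x$, and set
  \[
    e=|w|^2+\int g^2d\sigma\,,\qquad
    \ell=|w|^2+\int\Eval\xi xg(x)\,\sigma(dx)+\int|\Eval\xi x|\,\sigma_0(dx)\,.
  \]
  Since $\phi'(t)^2\leq t\phi'(t)$ and $\phi(t)\leq t\phi'(t)\leq2\phi(t)$,
  we have $e\leq\ell$ and $\Phi(\xi)\leq\ell<\infty$. If $e>1$, then the
  triple $(w,g,g_0)/\sqrt e$ defines an element of $\Delta$, so that
  $N(\xi)\geq\ell/\sqrt e>1$, which is excluded. So $e\leq1$ and
  $\Phi(\xi)\leq\ell\leq N(\xi)\leq1/6$. By Lemma~\ref{lemma:convex} we get
  $\xi\in U$.

  By homogeneity, each $h\in C(\mu)$ satisfies $\Eval\xi h\leq6N(\xi)$ for
  all $\xi$. This means that $h\in6\overline\Delta$.
\end{proof}

\subsection{The coupling}
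\begin{proposition}\label{prop:coupling}
  Let $v\in\Delta$ and $0<\epsilon\leq1$. There are random vectors
  $X_1,X_2,X_3$ with a common law $\mu'$ such that
  \[
    X_1+X_2+X_3=\frac{3\epsilon}2\,v
  \]
  and $|\mu'(B)-\mu(B)|<\epsilon/2$ for each Borel set $B$.
\end{proposition}
\begin{proof}
  Write $v$ as in~\eqref{eq:drift}, and use $g^+$ and $g^-$ for the positive
  and negative parts of $g$.

  \Proofcase We first split the L\'evy measure. Let
  $\theta=\epsilon g^+\sigma$, $\theta_0=\epsilon g_0^+\sigma_0$ and
  \begin{align*}
    \eta&=\sum_{m\geq0}M^m\theta+\sum_{m\in\Int}M^m\theta_0\,,\\
    \rho&=\sum_{m\geq0}M^m\big((1-\epsilon|g|)\sigma\big)
    +\sum_{m\in\Int}M^m\big((1-\epsilon|g_0|)\sigma_0\big)\,.
  \end{align*}
  The functions $g,g_0$ are odd and the measures $\sigma,\sigma_0$ are
  symmetric. So $\rho$ is symmetric, and
  \[
    \nu=\eta+\check\eta+\rho\,,\qquad\eta=\theta+M\eta\,.
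  \]
  In particular $\eta$ and $\rho$ are L\'evy measures. For the same reason,
  the vector $b=\int x\,\theta(dx)+\int x\,\theta_0(dx)$ satisfies
  \begin{equation}\label{eq:b}
    \frac\epsilon2\,v=b+\frac\epsilon2\,Q^{1/2}w\,.
  \end{equation}

  \Proofcase Next we consider the infinitely divisible characteristic
  function $e^\kappa$, where
  \[
    \kappa(\xi)=\int\big(e^{i\Eval\xi x}-1-i\Eval\xi x\Ind{|x|<1}\big)\eta(dx)\,,
  \]
  and we prove that
  \begin{equation}\label{eq:halving}
    2\kappa(\xi/2)=\kappa(\xi)-\int(e^{i\Eval\xi x}-1)\,\theta(dx)+i\Eval\xi b\,.
  \end{equation}
  By definition of $M$ we have
  \begin{align*}
    2\kappa(\xi/2)
    &=\int\big(e^{i\Eval\xi x}-1-i\Eval\xi x\Ind{|x|<1/2}\big)(M\eta)(dx)\\
    &=\int\big(e^{i\Eval\xi x}-1-i\Eval\xi x\Ind{|x|<1}\big)(M\eta)(dx)
      +i\int_S\Eval\xi x\,\eta(dx)\,.
  \end{align*}
  As $\eta=\theta+M\eta$, the first term of the last line equals
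  \[
    \kappa(\xi)-\int(e^{i\Eval\xi x}-1)\,\theta(dx)
    +i\int_{|x|<1}\Eval\xi x\,\theta(dx)\,.
  \]
  For the second one, notice that
  $\int_Sx\,(M^m\theta)(dx)=\int_{2^mS}x\,\theta(dx)$, and that
  $M^m\theta_0$ charges $S$ only when $m=0$. Therefore
  \[
    \int_Sx\,\eta(dx)=\int_{|x|\geq1}x\,\theta(dx)+\int x\,\theta_0(dx)\,,
  \]
  and~\eqref{eq:halving} follows.

  \Proofcase We can now define the coupling. Take six independent vectors
  $Y_l$ and $R_l$, indexed by the integers $l$ modulo $3$. The $Y_l$'s have
  characteristic function $e^\kappa$, and the $R_l$'s have the
  law~\eqref{eq:LK} with $(Q/2,\rho/2)$ in place of $(Q,\nu)$. Set
  \[
    X_l=Y_l-\frac{Y_{l+1}+Y_{l+2}}2+R_l-R_{l+1}+\frac\epsilon2\,v\,.
  \]
  These three vectors have the announced sum. The characteristic function of
  each of them is the exponential of
  \[
    \kappa(\xi)+2\kappa(-\xi/2)-\tfrac12\Eval{Q\xi}\xi
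    -\int(1-\cos\Eval\xi x)\,\rho(dx)+\frac{i\epsilon}2\Eval\xi v\,.
  \]
  We have
  $\kappa(\xi)+\kappa(-\xi)=-\int(1-\cos\Eval\xi x)(\eta+\check\eta)(dx)$.
  So, by~\eqref{eq:halving} applied to $-\xi$ and by~\eqref{eq:b}, this
  expression is equal to
  \[
    -\psi(\xi)+\frac{i\epsilon}2\Eval\xi{Q^{1/2}w}
    -\int(e^{i\Eval\xi x}-1)\,\check\theta(dx)\,.
  \]
  Since $\sigma\leq\nu$, we have $\check\theta=u\nu$, where
  $u=\epsilon g^-\,d\sigma/d\nu$ takes its values in $[0,1]$. Moreover
  \[
    \frac{\epsilon^2}4|w|^2+\int u^2d\nu
    \leq\frac{\epsilon^2}4|w|^2+\frac{\epsilon^2}2\int g^2d\sigma
    \leq\frac{\epsilon^2}2\,.
  \]
  We conclude by Lemma~\ref{lemma:density}, because
  $e^{\epsilon^2/2}-1<\epsilon^2$.
\end{proof}

\subsection{Sums of three large sets}\label{sec:sums}
None of the estimates above depends on $n$, so compactness extends them to
all locally convex spaces.

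\begin{theorem}\label{th:steinhaus}
  Let $\mu$ be a mean-decomposable measure on $E$, let $\delta>0$ and let
  $A\subseteq E$ be a compact set such that $\mu(A)\geq2/3+\delta$. Then
  \[
    \frac\delta2\,C(\mu)\subseteq A+A+A\,.
  \]
\end{theorem}
\begin{proof}
  Assume first that $E=\Real^n$. Given $v\in\Delta$, apply
  Proposition~\ref{prop:coupling} with $\epsilon=2\delta\leq2/3$. Each event
  $\{X_l\notin A\}$ has probability $<1/3$, so with positive probability all
  three vectors belong to $A$. Hence $3\delta v\in A+A+A$. This set is
  closed, and we conclude by Lemma~\ref{lemma:drift}.

  In the general case let $h\in C(\mu)$ and, for $\xi\in E'$, let
  \[
    F_\xi=\big\{x\in A+A+A\mid\Eval\xi x=\tfrac\delta2\Eval\xi h\big\}\,.
  \]
  Given $\xi_1,\dots,\xi_n$, let $\pi=(\xi_1,\dots,\xi_n):E\to\Real^n$. The
  vector $(\Eval{\xi_j}h)_j$ belongs to $C(\pi_*\mu)$, and the compact set
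  $\pi(A)$ has measure at least $2/3+\delta$ for $\pi_*\mu$. By the first
  case, $F_{\xi_1}\cap\dots\cap F_{\xi_n}\neq\emptyset$. The $F_\xi$'s are
  closed subsets of the compact set $A+A+A$, so they have a common point,
  which is $\frac\delta2h$.
\end{proof}

\begin{remark}
  Two summands are not enough. Let $\mu$ be the product of standard Cauchy
  laws on $\Real^\Nat$, so that $h=(1,1,\dots)$ belongs to $C(\mu)$. The
  sequences whose empirical distributions converge to the standard Cauchy
  law form a set of measure $1$. If two of them have sum $th$, then this law
  is invariant under $r\mapsto t-r$, and hence $t=0$.
\end{remark}

\section{Kernels and measurable linear functionals}

\subsection{Borell's theorem}
Recall that the Mackey topology of $E'$ is the topology of uniform
convergence on the convex, symmetric and weakly compact subsets of $E$.

\begin{theorem}\label{th:borell}
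  Let $\mu$ be a mean-decomposable measure on $E$, for instance a symmetric
  $p$-stable measure with $p\geq1$.
  \begin{enumerate}
  \item $C(\mu)$ is a compact, convex and symmetric subset of $E$.
  \item $H(\mu)$ is the intersection of the linear subspaces of $E$ which
    carry $\mu$.
  \item We have $1-\hat\mu(\xi)\leq36\sup_{h\in C(\mu)}|\Eval\xi h|$ for all
    $\xi\in E'$. In particular $\hat\mu$ is Mackey continuous.
  \end{enumerate}
\end{theorem}
\begin{proof}
  A subspace $L$ which carries $\mu$ contains a compact set $A$ of measure
  at least $5/6$. By Theorem~\ref{th:steinhaus},
  $C(\mu)\subseteq12(A+A+A)\subseteq L$. As $C(\mu)$ is an intersection of
  closed symmetric slabs, we get~(1), and $H(\mu)\subseteq L$ by
  Lemma~\ref{lemma:ball}. If $h\in E\setminus H(\mu)$, there are
  $\xi_k\in E'$ such that $\xi_k\to0$ almost everywhere and
  $\Eval{\xi_k}h=1$. Then the Borel subspace $\{x\mid\Eval{\xi_k}x\to0\}$
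  carries $\mu$ and does not contain $h$. This proves~(2).

  The set $U$ is symmetric and absorbing, so the gauge $q$ of its convex
  hull is a seminorm on $E'$. The linear forms dominated by $q$ are exactly
  the elements of $C(\mu)$, and hence
  $q(\xi)=\sup_{h\in C(\mu)}|\Eval\xi h|$ by the Hahn--Banach theorem. If
  $q(\xi)<t\leq1$, then $\psi(\xi)\leq36t$ by~\eqref{eq:quasi}. As
  $1-\hat\mu\leq\min(1,\psi)$, the inequality of~(3) follows. Last, a
  positive definite function which is continuous at $0$ is continuous.
\end{proof}

\subsection{The graph of a functional}
We shall apply Theorem~\ref{th:borell} in $E\times\Real$. The next lemma
transports the measure to that space.

\begin{lemma}\label{lemma:graph}
  Let $f:L\to\Real$ be a measurable linear functional of a probability
  measure $\mu$, and let $J(x)=(x,f(x))$. There is a $\sigma$-compact
  subspace $L_0\subseteq L$ which carries $\mu$, on which $f$ is Borel, and
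  which has the following properties.
  \begin{enumerate}
  \item If a probability measure $\lambda$ is carried by $L_0$, then
    $J_*\lambda$ is a Radon measure on $E\times\Real$, carried by the
    subspace $J(L_0)$. On such measures, $J_*$ commutes with convolution and
    with the operations $\lambda\mapsto a\cdot\lambda$.
  \item If $\mu=\lambda*\lambda'$ and $\lambda$ is symmetric, then $\lambda$
    is carried by $L_0$.
  \end{enumerate}
  As a consequence, if $\mu$ is mean-decomposable, or symmetric and
  $p$-stable, then so is $J_*\mu$.
\end{lemma}
\begin{proof}
  By Lusin's theorem there are increasing compact sets $A_k\subseteq L$ on
  which $f$ is continuous and such that $\mu(A_k)\to1$. Let $B_k$ be the set
  of all $\sum_{j=1}^kc_jx_j$ with $|c_j|\leq k$ and $x_j\in A_k$, and let
  $L_0=\bigcup_kB_k$. By linearity of $f$, the set $J(B_k)$ is a continuous
  image of $[-k,k]^k\times A_k^k$. So the restriction of $f$ to the compact
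  set $B_k$ has a compact graph, and is therefore continuous.

  This gives the first part of~(1). For the second part we compare
  characteristic functionals, using the fact that
  $x\mapsto\exp(i\Eval\xi x+itf(x))$ is a Borel character of the additive
  group $L_0$.

  In the situation of~(2) we have $1=\int\lambda(L_0-y)\lambda'(dy)$, so
  $\lambda(L_0-y)=1$ for some $y$. By symmetry $\lambda(L_0+y)=1$. These two
  cosets meet, and hence $y\in L_0$.

  The last statement follows, since the measures $\lambda$ and $\lambda_m$
  of~\eqref{eq:md} are symmetric convolution factors of $\mu$.
\end{proof}

\subsection{Approximation by continuous functionals}
\begin{theorem}\label{th:approx}
  Let $\mu$ be a mean-decomposable measure on $E$, for instance a symmetric
  $p$-stable measure with $p\geq1$. Each measurable linear functional $f$ of
  $\mu$ is approximable. Moreover, if $\xi_k\to f$ in measure, then
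  $f(h)=\lim_k\Eval{\xi_k}h$ for all $h\in H(\mu)$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lemma:graph} and Theorem~\ref{th:borell} we have
  \begin{equation}\label{eq:ingraph}
    H(J_*\mu)\subseteq J(L_0)\,.
  \end{equation}
  As $f(0)=0$, the vector $(0,1)$ does not belong to $H(J_*\mu)$. So there
  are $\zeta_k\in E'$ and $t_k\in\Real$ such that $\zeta_k+t_kf\to0$ in
  measure while $(t_k)$ does not tend to $0$. Along a subsequence $|t_k|$ is
  bounded below, and then $-\zeta_k/t_k\to f$ in measure.

  Let $h\in H(\mu)$. It extends to a linear form $\tilde h$ on the space of
  approximable functions, continuous for convergence in measure. We have
  $\tilde h(\xi+tf)=\Eval\xi h+t\tilde h(f)$, so
  $(h,\tilde h(f))\in H(J_*\mu)$. By~\eqref{eq:ingraph} we get
  $f(h)=\tilde h(f)=\lim_k\Eval{\xi_k}h$.
\end{proof}

When $p>1$ it follows that weak integrals exist without any completeness
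assumption, and that all measurable linear functionals preserve them.

\begin{proposition}\label{prop:pettis}
  Let $\mu$ be symmetric and $p$-stable with $p>1$, and let $u:E\to\Real$ be
  bounded and $\mu$-measurable. The Pettis integral $\int u(x)x\,\mu(dx)$
  exists in $E$ and belongs to each subspace which carries $\mu$. Each
  measurable linear functional $f$ satisfies
  \[
    f\Big(\int u(x)x\,\mu(dx)\Big)=\int u(x)f(x)\,\mu(dx)\,.
  \]
\end{proposition}
\begin{proof}
  By Lemma~\ref{lemma:graph} all the variables $\xi+tf$ are symmetric and
  $p$-stable, so for them convergence in measure implies convergence in
  $L^1$. Hence the form $\xi\mapsto\int u\xi\,d\mu$ belongs to $H(\mu)$, and
  Theorems~\ref{th:borell} and~\ref{th:approx} apply.
\end{proof}

\subsection{Stable measures without symmetry}
\begin{theorem}\label{th:skew}
  Let $f$ be a measurable linear functional of a $p$-stable measure $\mu$.
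  If $p\geq1$, then $f$ is a limit in measure of continuous affine
  functions. If $p>1$, then $f$ is approximable.
\end{theorem}
\begin{proof}
  The measure $\mu^s=\mu*\check\mu$ is symmetric, $p$-stable and carried by
  the subspace $L_0$ of Lemma~\ref{lemma:graph}. The restriction of $f$ to
  $L_0$ is a measurable linear functional of $\mu^s$. By
  Theorem~\ref{th:approx} there are $\xi_k\in E'$ such that $g_k=f-\xi_k$
  tends to $0$ in $\mu^s$-measure. The law of $g_k$ under $\mu^s$ is the
  symmetrization of its law under $\mu$. So if $c_k$ is a median of $g_k$
  under $\mu$, we have $\mu(|g_k-c_k|>t)\leq2\mu^s(|g_k|>t)$, and
  $\xi_k+c_k\to f$ in $\mu$-measure.

  Assume now that $p>1$, and define $z\in E$ by
  \[
    \mu*\mu=(2^{1/p}\cdot\mu)*\delta_{(2-2^{1/p})z}\,.
  \]
  Both $\mu*\mu$ and $2^{1/p}\cdot\mu$ are carried by $L_0$, so $z\in L_0$.
  Let $g=\xi+tf$. It is integrable for $\mu^s$, and hence for $\mu$.
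  Integrating it against both sides of the equation above we get
  $\int g\,d\mu=g(z)$. By Jensen's inequality,
  \begin{equation}\label{eq:center}
    \int|g-g(z)|\,d\mu\leq\int|g|\,d\mu^s\,.
  \end{equation}
  The right hand side tends to $0$ when $g$ tends to $0$ in $\mu^s$-measure.

  If $z\in H(\mu^s)$, then $g_k(z)\to0$ by Theorem~\ref{th:approx}, and
  $\xi_k\to f$ in $L^1(\mu)$ by~\eqref{eq:center}. Otherwise there are
  $\zeta_k\in E'$ such that $\zeta_k\to0$ in $\mu^s$-measure and
  $\Eval{\zeta_k}z=1$. Then $\zeta_k\to1$ in $L^1(\mu)$
  by~\eqref{eq:center}. So the functions $\xi_k+c_k$ are approximable, and
  so is their limit $f$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We show that the restrictions on $p$ cannot be relaxed. In this section
$E=\Real^\Nat$, so that $E'$ is the space of finitely supported sequences.

\subsection{A thin set of characters}
Let $T$ be the compact group $(\Int/2\Int)^\Nat$ with its Haar measure. Its
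characters take the values $\pm1$. The first condition below is Rudin's
arithmetic criterion for a $\Lambda(4)$ set~\cite{Rud60}.

\begin{lemma}\label{lemma:characters}
  There are characters $(\chi_n)_{n\in\Nat}$ of $T$ and a partition of
  $\Nat$ into sets $(I_k)_{k\geq k_0}$, where $I_k$ has $k^2$ elements, such
  that
  \begin{enumerate}
  \item no product of one, two, three or four $\chi_n$'s with distinct
    indices is the trivial character;
  \item $k^{-2}\sum_{n\in I_k}\chi_n(t)\to0$ for each $t\in T\setminus\{0\}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We proceed by induction on $k$. Choose the $\chi_n$'s, $n\in I_k$,
  independently and uniformly among the $2^k$ characters which depend only
  on the first $k$ coordinates. If one of these coordinates of $t$ is
  nonzero, the $\chi_n(t)$'s are independent uniform signs. By Hoeffding's
  inequality, their average exceeds $2/\sqrt k$ in absolute value with
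  probability at most $2e^{-2k}$. There are fewer than $2^k$ such events.

  At most $k^3$ characters have been chosen so far. So there are at most
  $k^{12}$ products as in~(1) which involve a new index, and each of them is
  trivial with probability $2^{-k}$. If $k_0$ is large enough, then
  $2^{k+1}e^{-2k}+k^{12}2^{-k}<1$ for all $k\geq k_0$, and some choice
  avoids all these events.
\end{proof}

We set $\chi(t)=(\chi_n(t))_{n\in\Nat}\in E$. Let $L_*$ be the subspace of
all $x\in E$ such that
\[
  c_t(x)=\lim_{k\to\infty}\frac1{k^2}\sum_{n\in I_k}x_n\chi_n(t)
\]
exists for all $t\in T$. The map $x\mapsto c(x)=(c_t(x))_{t\in T}$ is linear
on $L_*$, and $c_t(\chi(s))=\Ind{s=t}$ by Lemma~\ref{lemma:characters}.

\begin{lemma}\label{lemma:series}
  Let $w\in\ell^2$ and let $(\tau_j)$ be independent uniform elements of
  $T$. The series $X=\sum_jw_j\chi(\tau_j)$ converges almost surely in $E$,
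  and has the following properties.
  \begin{enumerate}
  \item Almost surely, $X\in L_*$, $c_{\tau_j}(X)=w_j$ for all $j$, and
    $c_t(X)=0$ for all other $t\in T$.
  \item For each $a\in E'$ we have $\Esp\Eval aX^2=|a|^2|w|^2$,
    \[
      \Prob\big(\Eval aX\leq0\big)\geq\tfrac1{12}
      \quad\text{and}\quad
      \Prob\big(\Eval aX^2\geq\tfrac12|a|^2|w|^2\big)\geq\tfrac1{12}\,.
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Each coordinate of $X$ is a series of independent centered variables with
  summable variances, so it converges almost surely and in $L^2$. By
  Lemma~\ref{lemma:characters}, the variables $\chi_n(\tau_j)$ have the same
  mixed moments of order at most $4$ as independent uniform signs.

  \Proofcase Let $\|x\|_k^2=k^{-2}\sum_{n\in I_k}x_n^2$ and let
  $X^{(r)}=\sum_{j>r}w_j\chi(\tau_j)$. If $w$ is finitely supported, then
  \[
    \|X^{(r)}\|_k^2-\sum_{j>r}w_j^2
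    =\frac2{k^2}\sum_{n\in I_k}\sum_{r<j<l}w_jw_l\,\chi_n(\tau_j)\chi_n(\tau_l)\,.
  \]
  The products $\chi_n(\tau_j)\chi_n(\tau_l)$ are orthonormal, so the left
  hand side has second moment at most $2|w|^4/k^2$. By Fatou's lemma this
  bound holds for all $w\in\ell^2$, and it is summable in $k$. Hence, almost
  surely, $\|X^{(r)}\|_k^2\to\sum_{j>r}w_j^2$ for all $r$, and the
  $\tau_j$'s are distinct. On this event, the Cauchy--Schwarz inequality
  gives, for all $t$ and $r$,
  \[
    \limsup_k\Big|\frac1{k^2}\sum_{n\in I_k}X_n\chi_n(t)
    -\sum_{j\leq r}w_j\Ind{\tau_j=t}\Big|
    \leq\Big(\sum_{j>r}w_j^2\Big)^{1/2}.
  \]
  Letting $r\to\infty$ we get~(1).

  \Proofcase The variable $Z=\Eval aX$ satisfies $\Esp Z=0$,
  $\Esp Z^2=|a|^2|w|^2$ and $\Esp Z^4\leq3(\Esp Z^2)^2$. We can assume that
  $\Esp Z^2=1$. H\"older's inequality gives $\Esp|Z|\geq3^{-1/2}$, and
  $\frac12\Esp|Z|=\Esp Z^-\leq\Prob(Z\leq0)^{1/2}$. This is the first bound
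  of~(2). The second one is the Paley--Zygmund inequality for $Z^2$.
\end{proof}

\subsection{The associated stable measures}\label{sec:lepage}
We now make the weights random, as in the series of LePage, Woodroofe and
Zinn~\cite{LWZ81}. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson
process of rate $1$ on $(0,\infty)$, and let $(\epsilon_j)$ be independent
uniform signs. These two sequences and $(\tau_j)$ are independent. We set
\[
  w_j=\epsilon_j\Gamma_j^{-1/p}\quad\text{if }0<p<1\,,\qquad
  w_j=\Gamma_j^{-1}\quad\text{if }p=1\,.
\]
As $\Gamma_j/j\to1$ almost surely, we have $w\in\ell^2$, and $w\in\ell^1$
when $p<1$. Let $\mu_p$ be the law of $X=\sum_jw_j\chi(\tau_j)$.
Lemma~\ref{lemma:series} applies conditionally on $w$.

\begin{lemma}
  The measure $\mu_p$ is strictly $p$-stable, and it is symmetric if $p<1$.
\end{lemma}
\begin{proof}
  The $w_j$'s form a Poisson process whose intensity $\Lambda$ is
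  $\frac p2|r|^{-p-1}dr$ on $\Real$ if $p<1$, and $r^{-2}dr$ on $(0,\infty)$
  if $p=1$. Given $a\in E'$, let
  $F(r)=\int_T(e^{ir\Eval a{\chi(t)}}-1)\,dt$. The function
  $\Eval a{\chi(\cdot)}$ is bounded and has mean $0$, so
  $F(r)=O(\min(1,r^2))$. Summing first over the $j$'s such that
  $|w_j|>\epsilon$, we get
  \[
    \hat\mu_p(a)=\lim_{\epsilon\to0}\exp\int_{|r|>\epsilon}F\,d\Lambda
    =\exp\int F\,d\Lambda\,.
  \]
  When $a$ is multiplied by $s>0$, the last integral is multiplied by $s^p$.
  This is strict stability. The symmetry for $p<1$ is clear.
\end{proof}

The sample $(w_j,\tau_j)_j$ ranges over a Polish space. So by Lusin's
theorem, each event of probability $1$ contains compact sets of probability
close to $1$ on which $X$ and any given real random variable $V$ are
continuous. Assume that a subspace $L$ and a linear map $f:L\to\Real$
satisfy $X\in L$ and $f(X)=V$ almost surely. Then $f$ has a compact graph on
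the images of these sets under $X$. It follows that $L$ carries $\mu_p$ and
that $f$ is a measurable linear functional of $\mu_p$. We use this
observation in the two proofs below.

\subsection{Indices smaller than one}
\begin{theorem}\label{th:small}
  Let $0<p<1$. The symmetric $p$-stable measure $\mu_p$ has a measurable
  linear functional which is not approximable. Its kernel is $\ell^2$, and
  it is carried by a $\sigma$-compact subspace $L_0$ such that
  $L_0\cap\ell^2=\{0\}$. As a measure on $L_0$, its characteristic
  functional is not Mackey continuous.
\end{theorem}
\begin{proof}
  Let $L$ be the space of all sums $x=\sum_{t\in T}\alpha_t\chi(t)$ with
  $\sum_t|\alpha_t|<\infty$. By dominated convergence $x\in L_*$ and
  $c_t(x)=\alpha_t$. So $f(x)=\sum_tc_t(x)$ is well defined and linear on
  $L$. We have $X\in L$ and $f(X)=\sum_jw_j$ almost surely, and hence $f$ is
  a measurable linear functional. By Lemma~\ref{lemma:series}, for all
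  $a\in E'$,
  \[
    \Prob\big(f(X)-\Eval aX\geq1\big)
    \geq\tfrac1{12}\,\Prob\Big(\sum_jw_j\geq1\Big)\,.
  \]
  The right hand side is positive because $\sum_jw_j$ is a nondegenerate
  symmetric stable variable. So $f$ is not approximable.

  By the same lemma, $\Eval{a_k}X\to0$ in probability iff $|a_k|\to0$, and
  hence $H(\mu_p)=\ell^2$. If $h\in\ell^2$ then $c(h)=0$, so
  $L\cap\ell^2=\{0\}$.

  Let $L_0\subseteq L$ be a $\sigma$-compact subspace which carries $\mu_p$,
  with the topology induced by $E$. A nonzero element of $E'$ does not
  vanish almost everywhere, so $L_0'=E'$. If $\hat\mu_p$ were Mackey
  continuous, then $\{a\mid\hat\mu_p(a)\geq e^{-1}\}$ would be a Mackey
  neighborhood of $0$. Each $h\in H(\mu_p)$ is bounded on this set, because
  $-\log\hat\mu_p$ is homogeneous of degree $p$. So $h$ would be Mackey
  continuous, and would belong to $L_0$ by the Mackey--Arens theorem. This
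  is false for $h\neq0$.
\end{proof}

\subsection{Index one}
When $p=1$ the weights are no longer summable. We replace their sum by its
logarithmic rate of divergence, as in the definition of Dixmier's
trace~\cite{Dix66}.

\begin{theorem}\label{th:one}
  The strictly $1$-stable measure $\mu_1$ has a measurable linear functional
  which is equal to $1$ almost everywhere and is not approximable.
\end{theorem}
\begin{proof}
  Let $W$ be the vector space of all $\alpha:T\to\Real$ such that the number
  of $t$'s with $|\alpha_t|>\epsilon$ is $O(1/\epsilon)$ as $\epsilon\to0$.
  For $\alpha\in W$ we set
  $s_\epsilon(\alpha)=\sum_t\alpha_t\Ind{|\alpha_t|>\epsilon}$.

  Let $\alpha,\beta\in W$, $r\in\Real$ and $\gamma=\alpha+r\beta$. The
  contribution of a point $t$ to
  $s_\epsilon(\gamma)-s_\epsilon(\alpha)-rs_\epsilon(\beta)$ is
  \[
    \alpha_t\Ind{|\alpha_t|\leq\epsilon}+r\beta_t\Ind{|\beta_t|\leq\epsilon}
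    -\gamma_t\Ind{|\gamma_t|\leq\epsilon}\,.
  \]
  It is at most $(2+|r|)\epsilon$ in absolute value. It vanishes unless one
  of $|\alpha_t|$, $|\beta_t|$, $|\gamma_t|$ exceeds $\epsilon$, which
  happens for $O(1/\epsilon)$ points. So this difference remains bounded as
  $\epsilon\to0$.

  It follows that the set $L$ of all $x\in L_*$ such that $c(x)\in W$ and
  \[
    f(x)=\lim_{\epsilon\to0}\frac{s_\epsilon(c(x))}{\log(1/\epsilon)}
  \]
  exists is a subspace, on which $f$ is linear. By Lemma~\ref{lemma:series}
  and because $\Gamma_j/j\to1$, we have $X\in L$ and $f(X)=1$ almost surely.
  The constant $1$ is not approximable, since
  $\Prob(\Eval aX\leq0)\geq1/12$ for all $a\in E'$.
\end{proof}

\begin{remark}
  For $1\leq p<2$, the weights $w_j=\epsilon_j\Gamma_j^{-1/p}$ still belong
  to $\ell^2$, and the construction of Section~\ref{sec:lepage} gives a
  symmetric $p$-stable measure. The function
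  $f(x)=\lim_{\epsilon\to0}\sum_tc_t(x)\Ind{|c_t(x)|>\epsilon}$ satisfies
  $f(X)=\sum_jw_j$ almost surely. If $X$ and $X'$ are independent, then
  $c(X)$ and $c(X')$ have disjoint supports, so $f(aX+bX')=af(X)+bf(X')$
  almost surely. As in Theorem~\ref{th:small}, $f$ is not approximable. By
  Theorem~\ref{th:approx} it is not almost everywhere equal to a measurable
  linear functional. So the second and third notions of the Introduction
  differ, and Theorem~\ref{th:approx} could not have been obtained from the
  additivity of $f$ on independent samples.
\end{remark}

\section*{Conclusion}
For $0<p\leq2$, and for Radon measures on arbitrary Hausdorff locally convex
spaces, we have obtained the following classification.
\begin{itemize}
\item The measurable linear functionals of all $p$-stable measures are
  approximable iff $p>1$ (Theorems~\ref{th:skew}, \ref{th:small}
  and~\ref{th:one}).
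\item Those of all symmetric $p$-stable measures are approximable iff
  $p\geq1$ (Theorems~\ref{th:approx} and~\ref{th:small}).
\item All symmetric $p$-stable measures have a Mackey continuous
  characteristic functional iff $p\geq1$, and the same holds for the
  inclusion of the kernel in each subspace of full measure
  (Theorems~\ref{th:borell} and~\ref{th:small}).
\end{itemize}
The positive statements of the last two items hold for all mean-decomposable
measures.

Our coupling relies on the superposition of independent jumps. It says
nothing about general log-concave measures, for which the approximation
problem is also natural and which we have to leave open.

\end{document}
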